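\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pE}{\widetilde{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\keys}{\mathrm{keys}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\SB}{\mathsf{SB}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\MC}{\mathsf{MC}}

\title{Polynomial calculus and sum of squares lower bounds\\ for attacking Rijndael}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algebraic attack on a block cipher writes polynomial equations for the key and the intermediate states, and then tries to solve them. Consider Rijndael, the cipher family underlying AES, with its actual S-box and linear layer, block length $n$, and $r$ independently keyed rounds.

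We show that if $r \ge n^{O(1)}D^3$, then degree-$D$ polynomial calculus cannot refute these equations over any field, and neither can degree-$D$ sum of squares. This holds for every list of up to $2^n/3$ plaintext--ciphertext pairs and for every local encoding of the rounds. It continues to hold when any $D$ round keys are fixed arbitrarily. In particular, XL and Gr\"obner basis attacks must reach degree $r^{1/3}/n^{O(1)}$ before they can rule out a single value of a single round key. This gives an asymptotic solution to the problem, posed by Liu, Tessaro and Vaikuntanathan, of formalizing and proving the security of such ciphers against algebraic attacks.

Both lower bounds come from general theorems about cascades of ciphers. For example, any cascade of $O(D\log D)$ independently keyed $D$-wise independent permutations fools degree-$D$ sum of squares.
\end{abstract}

\section{Introduction}

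Why can't one simply solve for the key?

A block cipher such as AES is a short program built from a few algebraic operations. Each plaintext--ciphertext pair gives a sparse system of low-degree equations, and a modest number of pairs determines the key. Confidence that these systems are hard rests mostly on experiments and on heuristic estimates. An unconditional proof against all algorithms is out of reach. One can, however, hope for a proof against the general-purpose methods by which polynomial systems are solved.

\subsection{Rijndael and its equations}\label{sec:rijndael}

Let $\B=\F_{256}$ be the field of bytes. A Rijndael state~\cite{DR02} is a $4\times w$ array of bytes, where $w\ge4$; AES has $w=4$. We write $n=32w$, $X=\{0,1\}^n$ and $N=2^n$. There are three public permutations of $X$.
\begin{itemize}
\item $\SB$ applies the S-box $S$ to every byte. The S-box is the inversion $\iota(x)=x^{254}$ followed by an invertible $\F_2$-affine map.
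\item $\SR$ rotates each of the rows $0,1,2,3$ by a fixed offset. We use only that rows $0$ and $1$ have offsets $0$ and $1$.
\item $\MC$ multiplies every column by the circulant matrix with first row $(\mathtt{02},\mathtt{03},\mathtt{01},\mathtt{01})$. The inverse matrix has first row $(\mathtt{0e},\mathtt{0b},\mathtt{0d},\mathtt{09})$.
\end{itemize}
Put $R=\MC\circ\SR\circ\SB$. Round $i$ is the map $x\mapsto R(x+\kappa_i)$, and the round keys $\kappa_1,\dots,\kappa_r\in X$ are independent. The customary modified last round and final key addition give the same cipher with one more round, followed by a public permutation.

The attacker holds a \emph{list} of pairs $(p_j,c_j)$, $j\in[m]$, with distinct plaintexts $p_j$ and distinct ciphertexts $c_j$. Let $x_{i,j}$ be the unknown state of pair $j$ after $i$ rounds, with $x_{0,j}=p_j$ and $x_{r,j}=c_j$.

\begin{definition}[Local encodings]\label{def:local}
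In a \emph{local encoding} over a field $\F$, each indeterminate stands for some $\F$-valued function of $(\kappa_i,x_{i-1,j})$, for one $i$ and one $j$. The function may ignore either argument. Each equation must be \emph{local}, in the following sense. For some $i$ and $j$, its indeterminates depend only on $\kappa_i,\kappa_{i+1},x_{i-1,j},x_{i,j},x_{i+1,j}$, and it holds whenever rounds $i$ and $i+1$ are computed correctly on pair $j$.
\end{definition}

This covers the quadratic equations of Courtois and Pieprzyk over $\F_2$~\cite{CP02}, those of Murphy and Robshaw over $\B$~\cite{MR02}, and gate-by-gate Boolean encodings. Field equations are local.

\subsection{Desiderata for a security proof}

A \emph{polynomial calculus} (PC) derivation is a sequence of polynomials. Each is an equation of the system, a linear combination of earlier lines, or an indeterminate times an earlier line. A \emph{refutation} is a derivation of $1$, and its degree is the largest degree of a line. This system was introduced to model Gr\"obner basis computation~\cite{CEI96}, and it contains the XL algorithm~\cite{CKPS00}.

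Over the reals, a degree-$D$ \emph{sum of squares} (SOS) refutation of the equations $A_i=0$ is an identity $-1=\sum_k q_k^2+\sum_i f_iA_i$ in which every term has degree at most $D$. This system models attacks by semidefinite programming.

A convincing lower bound should have three features.
\begin{enumerate}
\item \textbf{The real components.} Algebraic attacks are meant to exploit the inversion S-box, so it should not be replaced by a random one.
\item \textbf{Large amounts of data.} Extra pairs make the system more overdetermined. The bound should allow exponentially many pairs, chosen by the attacker.
\item \textbf{No dependence on the encoding.} The attacker should be free to choose the field and the auxiliary variables.
\end{enumerate}
Liu, Tessaro and Vaikuntanathan~\cite{LTV21} began a program of proving the $t$-wise independence of concrete ciphers with independent round keys. Among their open problems is the following.
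\begin{quotation}
\noindent\textbf{Goal:} \emph{Formalize algebraic attacks, and prove that an AES-like cipher resists them.}
\end{quotation}

\subsection{Prior results in cryptography and proof complexity}

Courtois and Pieprzyk~\cite{CP02} suggested that the cost of an algebraic attack on Rijndael might not grow exponentially with the number of rounds. Cid and Leurent~\cite{CL05} showed that their particular algorithm does not work as proposed. Estimates for Gr\"obner basis attacks usually assume semi-regularity~\cite{BFS04}. Steiner~\cite{Ste24} gives rigorous bounds on solving degrees for MiMC and related designs, for specific systems with very few pairs.

More is known about statistical attacks. Almost pairwise independence is known for AES-like ciphers with fixed S-boxes~\cite{LTV21,BLS26}. Almost $t$-wise independence is known with secret random S-boxes~\cite{LPTV23} and for random reversible circuits~\cite{BH08,CHH24}. These properties concern an attacker who has at most $t$ pairs. Hebborn, Lambin, Leander and Todo~\cite{HLLT21} show how to rule out integral distinguishers, which are key-independent sums over many ciphertexts.

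In proof complexity, Applebaum and Lovett~\cite{AL16} use PC to model algebraic attacks on Goldreich's generator, and Kothari, Mori, O'Donnell and Witmer~\cite{KMOW17} prove SOS lower bounds for random constraint satisfaction problems. Both need an expanding constraint graph. Our systems are far from expanding, since every pair uses the same keys and the rounds form a path. The closest lower bounds are those of Razborov~\cite{Raz98} for PC and of Austrin and Risse~\cite{AR23} for SOS. They show that these systems cannot refute the claim that a given truth table has a small circuit. Their proofs wire the unknown circuit in a special way, which a Rijndael key gives no means of doing.

\paragraph{Summary.} We know of no earlier superconstant degree lower bound for Rijndael, in either proof system, when the attacker has enough data to determine the key.

\subsection{Our result}

\begin{theorem}\label{thm:main}
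There is a universal constant $C$ such that the following holds whenever $1\le D\le 2^{n/2}$ and $r\ge n^CD^3$. Take any list of at most $2^n/3$ pairs, and any local encoding of $r$-round Rijndael on that list over a field $\F$. Then the encoding has no PC refutation of degree $D$. If $\F=\mathbb{R}$, it has no SOS refutation of degree $D$. The same holds after fixing any $D$ round keys to arbitrary values.
\end{theorem}

A random list of $2r$ pairs is almost surely consistent with no key, by counting. The theorem says that degree $D$ does not suffice to detect this. If instead the list is genuine, PC cannot derive in degree $D$ any equation that excludes some value of $D$ round keys. Indeed, fixing the keys to that value would then give a refutation.

\begin{remark}
We comment on the scope of the theorem.
\begin{itemize}
\item For SOS, $r\ge n^CD^2$ suffices, and the list may be an entire codebook.
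\item In the bit-level encoding, branching on the whole key refutes any inconsistent list in degree $O(nr)$. So the bound is tight up to a polynomial once $r$ is a large polynomial in $n$.
\item The result is asymptotic and its constants are very large. It says nothing about ten-round AES-128 or about key schedules. It bounds degree, and hence the size of the Macaulay and moment matrices, but it does not bound the size of sparse proofs.
\end{itemize}
\end{remark}

\section{Technical framework}

The lower bounds use only two properties of the cipher, so we state them for general cascades. Logarithms are to base $2$.

\subsection{Cascades}

\begin{definition}
A \emph{stage} is a finite nonempty set of keys, with a permutation $\pi_\kappa$ of $X$ for each key $\kappa$. A \emph{cascade} is a sequence of $L\ge2$ stages. Stage $\ell$ leads from \emph{junction} $\ell-1$ to junction $\ell$.

Given a list, the \emph{canonical system} has two kinds of indeterminates. The indeterminate $k_{\ell,\kappa}$ indicates that stage $\ell$ has key $\kappa$. The indeterminate $s_{\ell,j,a}$ indicates that pair $j$ is in state $a$ at junction $\ell$. The equations are all the local equations of Definition~\ref{def:local}, with stages in place of rounds.
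\end{definition}

\begin{lemma}\label{lem:regroup}
Group the rounds of a cipher into consecutive stages. A degree-$D$ PC or SOS refutation of a local encoding yields a degree-$2D$ refutation of the canonical system in the same proof system.
\end{lemma}
\begin{proof}
If an indeterminate depends only on a key, or only on a state at a junction, replace it by the corresponding linear form. Any other indeterminate is determined by the key of one stage $\ell$ and the state entering that stage. Replace it by the corresponding combination of products $k_{\ell,\kappa}s_{\ell-1,j,a}$. Two consecutive rounds lie within two consecutive stages, so local equations become local equations. Degrees at most double.
\end{proof}

\subsection{Two assumptions on a stage}

A function of a permutation $g$ has \emph{degree at most $t$} if it is a polynomial of degree at most $t$ in the indicators $\one[g(a)=b]$. Degree is preserved by left and right translation and by inversion. The functions of degree at most $t$ form a space of dimension at most $N^{2t}$.

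\begin{definition}[Uniformity]
A stage is \emph{$t$-uniform} if there is a distribution $\nu$ on its keys with $\E_{\kappa\sim\nu}f(\pi_\kappa)=\E_{g\sim\Sym(X)}f(g)$ for all real $f$ of degree at most $t$. In other words, it supports a $t$-wise independent permutation.
\end{definition}

\begin{definition}[Spanning]
A stage is \emph{$t$-spanning} over $\F$ if all its permutations are even, and every $f:\Alt(X)\to\F$ of degree at most $t$ that vanishes on all of them is zero.
\end{definition}

For $t=1$ and $\F=\F_2$, spanning is a form of the integral resistance studied in~\cite{HLLT21}.

\begin{remark}\label{rem:pad}
Both properties survive composition with further stages of even permutations. To see this, fix the keys of the added stages, which merely translates the original one.
\end{remark}

\subsection{Main technical results}

\begin{theorem}\label{thm:sos}
Let $D\ge2$ be even and $L>D(1+\log D)$. For a cascade of $L$ stages, each $D$-uniform, and for any list, the canonical system has no SOS refutation of degree $D$.
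\end{theorem}

\begin{theorem}\label{thm:pc}
Let $D\ge1$. For a cascade of $8D$ stages, each $10D$-spanning over $\F$, and for any list with $2m+8D\le N$, the canonical system has no PC refutation of degree $D$ over $\F$.
\end{theorem}

\begin{theorem}\label{thm:stage}
Let $1\le t\le N/4$.
\begin{enumerate}
\item[(a)] A stage of $t\,n^{O(1)}$ Rijndael rounds is $t$-uniform.
\item[(b)] A stage of $t^2n^{O(1)}$ Rijndael rounds is $t$-spanning over every field.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:sos} is proved in Sections~\ref{sec:pe} and~\ref{sec:psd}, Theorem~\ref{thm:pc} in Section~\ref{sec:pc}, and Theorem~\ref{thm:stage} in Appendix~\ref{app:rijndael}.

\section{Sketch of our techniques}

\subsection{Sum of squares}

A low-degree monomial mentions the keys of only a few stages. It cannot tell the other stages from uniformly random permutations, and those can be made to fit any list. This defines a pseudoexpectation by local planted distributions, in the manner of Benabbas et al.~\cite{BGMT12}.

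For positivity we use the Gram--Schmidt method of Barak, Chan and Kothari~\cite{BCK15} and of Kothari, Mori, O'Donnell and Witmer~\cite{KMOW17}. From the first we take local orthogonalization. From the second we take the ordering by degree, the small witnesses, and the argument that a correlation vanishes when conditioning turns it into one of lower degree. Those papers keep witnesses small by expansion. Here a witness is a family of intervals of stages. A monomial can couple two intervals only by mentioning every key between them, and we choose the intervals so that this costs more degree than it transmits.

\subsection{Polynomial calculus}

In characteristic $2$ there is no uniform distribution on $X$, so a different argument is needed. As in~\cite{Raz98}, we reduce from the pigeonhole principle. The pairs are the pigeons. Each stage in the first half of the cascade can move one plaintext to a reserved state, and the mirror-image stage moves it from there towards its ciphertext. A key that does this also scrambles all the other pairs, so the reduction is not a substitution. Spanning lets us expand every line of a proof in a basis of functions of the scrambling permutations. The coefficients then form a pigeonhole refutation.

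\subsection{Verifying the assumptions}

The key additions of four consecutive rounds, suitably conjugated, generate every $3$-bit gate by short words. With a known spectral gap this gives uniformity. Spanning needs a substitute for the spectral gap in positive characteristic. We show that a space of low-degree polynomials that is nearly invariant under gates is near a fully invariant space. So if one polynomial vanished on a long stage, then removing rounds would produce a rapidly growing space of vanishing polynomials. That space would eventually contain an invariant subspace, which is impossible.

\section{Defining the pseudoexpectation}\label{sec:pe}

In this section and the next, assume the hypotheses of Theorem~\ref{thm:sos}. Let $\nu_\ell$ be the key distribution that makes stage $\ell$ $D$-uniform. Fix $g^*\in\Sym(X)$ with $g^*(p_j)=c_j$ for all $j$.

\subsection{The planted distributions}

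Let $J=[a,b]$ be an interval of junctions. Its \emph{stages} are $a+1,\dots,b$. An indeterminate \emph{lies in} $J$ if it belongs to a junction or a stage of $J$.

\begin{definition}
For $J=[a,b]\ne[0,L]$, the distribution $\eta_J$ is as follows. Draw the keys $\kappa_\ell\sim\nu_\ell$ of the stages of $J$ independently. Define permutations $h_a,\dots,h_b$ by the relations $h_\ell=\pi_{\kappa_\ell}h_{\ell-1}$ and one more condition:
\begin{itemize}
\item if $a=0$, then $h_0$ is the identity;
\item if $b=L$, then $h_L=g^*$;
\item otherwise, $h_a$ is uniform in $\Sym(X)$ and independent of the keys.
\end{itemize}
Set $k_{\ell,\kappa}=\one[\kappa_\ell=\kappa]$ and $s_{\ell,j,x}=\one[h_\ell(p_j)=x]$.
\end{definition}

In the third case, each single $h_\ell$ is uniform and independent of the keys.

A set $C\subsetneq[L]$ of stages partitions the junctions into \emph{runs}, the maximal intervals whose stages all belong to $C$. A run may be a single junction. No run contains both $0$ and $L$. We write $\E_C$ for expectation under the product of the $\eta_J$ over the runs $J$ of $C$. For a monomial $M$, let $\keys(M)$ be the set of stages whose key indeterminates occur in $M$.

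\begin{lemma}\label{lem:consistent}
If $\deg M\le D$ and $\keys(M)\subseteq C\subsetneq[L]$, then $\E_C[M]=\E_{\keys(M)}[M]$.
\end{lemma}
\begin{proof}
It suffices to remove one stage $\ell\in C\setminus\keys(M)$. Let $[a,b]$ be its run, and suppose first that $b<L$. Condition on $h_a$, on the other runs, and on all keys except $\kappa_\ell$. Then $h_i$ is fixed for $a\le i<\ell$. For $\ell\le i\le b$ we have $h_i=u_i\pi_{\kappa_\ell}h_{\ell-1}$ with $u_i$ fixed. Thus $M$ is a function of $\pi_{\kappa_\ell}$ of degree at most $D$, and we may replace $\pi_{\kappa_\ell}$ by a uniform permutation. This makes $h_\ell$ uniform and independent of everything we conditioned on, which is the distribution for $C\setminus\{\ell\}$.

If $b=L$, then $a>0$. Use the same argument from the right, with $\pi_{\kappa_\ell}^{-1}$.
\end{proof}

\subsection{The pseudoexpectation}

\begin{definition}
For monomials of degree at most $D$, put $\pE[M]=\E_{\keys(M)}[M]$, and extend linearly.
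\end{definition}

Clearly $\pE[1]=1$.

\begin{lemma}\label{lem:axioms}
If $A$ is a local equation and $\deg(fA)\le D$, then $\pE[fA]=0$.
\end{lemma}
\begin{proof}
We may assume that $f$ is a monomial. Let $A$ concern stages $\ell$ and $\ell+1$, and put $C=\keys(f)\cup\{\ell,\ell+1\}$. Then $|C|\le D+2<L$. By Lemma~\ref{lem:consistent}, $\pE[fA]=\E_C[fA]$. Under $\E_C$ both stages are computed correctly, so $A=0$.
\end{proof}

\section{The proof of positive semidefiniteness}\label{sec:psd}

\begin{theorem}\label{thm:psd}
If $\deg f\le D/2$, then $\pE[f^2]\ge0$.
\end{theorem}

Together with Lemma~\ref{lem:axioms}, this proves Theorem~\ref{thm:sos}: applying $\pE$ to a refutation would give $-1\ge0$.

\subsection{Witnesses}

Consider disjoint intervals of junctions $J_1<\dots<J_k$, called \emph{clusters}, with $k\ge2$, $0\in J_1$ and $L\in J_k$. Each $J_i$ carries an integer \emph{load} $d_i\ge0$.

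A \emph{block} is a nonempty sequence of consecutive clusters that does not contain both $J_1$ and $J_k$. Its \emph{leader} is $J_1$ or $J_k$ if it contains one of them, and otherwise a cluster of maximum load. Its \emph{gap} is the number of stages lying between its clusters.

\begin{definition}
The clusters and loads form a \emph{witness} if:
\begin{enumerate}
\item[(i)] in every block of two or more clusters, the gap exceeds twice the total load of the non-leaders;
\item[(ii)] the clusters have fewer than $L-D/2$ stages in all.
\end{enumerate}
A monomial \emph{fits} the clusters if exactly $d_i$ of its factors lie in each $J_i$ and it has no other factors. Factors are counted with multiplicity.
\end{definition}

\begin{lemma}\label{lem:witness}
Every monomial $M$ of degree $d$, with $1\le d\le D/2$, fits some witness.
\end{lemma}
\begin{proof}
Start with those runs of $\keys(M)$ that contain $0$, $L$, or a factor of $M$, loaded so that $M$ fits. They have at most $d$ stages. While some block violates (i), replace it by the smallest interval containing it and add up the loads. Pay for the new stages by charging $2$ to each factor in a non-leader.

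When a factor is charged, either the load of its cluster at least doubles, or it joins the first or last cluster and is never charged again. So it is charged at most $1+\log d$ times. The final number of stages is therefore at most
\[
d(3+2\log d)\le D(1+\log D)-D/2<L-D/2.\qedhere
\]
\end{proof}

Suppose $M$ fits a witness, and write $M=\prod_iM_i$ with $M_i$ lying in $J_i$. In the probability space $\eta_{J_i}$, project $M_i$ orthogonally onto the polynomials of degree less than $d_i$ in the indeterminates of $J_i$. Subtracting a polynomial that represents this projection gives a polynomial $y_i$ with
\begin{equation}\label{eq:local}
\E_{\eta_{J_i}}[y_if]=0\quad\text{for all $f$ lying in $J_i$ with }\deg f<d_i.
\end{equation}
If $d_i=0$, then $y_i=1$. Put $y_M=\prod_iy_i$. Then $y_M$ equals $M$ plus terms of lower degree.

\subsection{The key lemma}

\begin{lemma}\label{lem:key}
Let $M$ have degree $d\le D/2$, and form $y_M$ using a witness that $M$ fits. If a monomial $M'$ of degree at most $d$ does not fit this witness, then $\pE[y_MM']=0$.
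\end{lemma}
\begin{proof}
Let $C$ consist of $\keys(M')$ and the stages of the clusters. By (ii), $C\ne[L]$, so $\pE[y_MM']=\E_C[y_MM']$. This expectation is a product over the runs of $C$. We find a run whose factor is zero.

For a run $I$, let $d_I$ be the total load of its clusters, and let $e_I$ be the number of factors of $M'$ lying in it. Call $I$ \emph{exact} if $e_I=d_I$ and $I$ either equals a cluster or contains none. Since $M'$ does not fit, some run is not exact. Since $\sum_Ie_I\le\sum_Id_I$, some non-exact run $I$ has $e_I\le d_I$. This run contains a cluster, as otherwise $e_I=d_I=0$. Its clusters form a block; let $J=J_i$ be the leader.

Let $G$ be the number of stages of $I$ that lie in no cluster. Each of them belongs to $\keys(M')$. Let $F$ be the product of the part of $M'$ lying in $I$ and the $y_{i'}$ of the non-leaders in $I$. The factor of $I$ is then $\E_{\eta_I}[y_iF]$. Every monomial of $F$ has degree at most $e_I+d_I-d_i$, and at least $G$ of its factors are key indeterminates outside $J$.

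Now condition on the keys and the permutations $h_\ell$ of $J$. If $I$ contains $0$ or $L$, then so does $J$. Hence these variables have distribution $\eta_J$, and the other keys of $I$ are independent of them. For any fixed value of those other keys, a key indeterminate outside $J$ is a constant, and a state indeterminate outside $J$ equals a state indeterminate at the nearer end of $J$. Averaging, we see that the conditional expectation of $F$ is a polynomial lying in $J$ of degree at most
\[
e_I-G+(d_I-d_i).
\]

If $I$ contains two or more clusters, then $G>2(d_I-d_i)$ by (i), and this degree is less than $d_i$. If $I$ contains just one cluster, then $d_I=d_i$, and non-exactness gives $G>0$ or $e_I<d_i$. Again the degree is less than $d_i$. In both cases \eqref{eq:local} gives $\E_{\eta_I}[y_iF]=0$.
\end{proof}

\subsection{Completing the Gram--Schmidt argument}

\begin{proof}[Proof of Theorem~\ref{thm:psd}]
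We induct on $d=\deg f$; the case $d=0$ is clear. For each monomial $M$ of degree $d$, choose a witness by Lemma~\ref{lem:witness} and form $y_M$. A monomial of lower degree cannot fit this witness. So by Lemma~\ref{lem:key}, $y_M$ is orthogonal under $\pE$ to all polynomials of degree less than $d$. It follows that
\[
B(M,M'):=\pE[y_My_{M'}]=\pE[y_MM']=\pE[My_{M'}].
\]
The last two expressions show that $B$ does not depend on the choice of witnesses.

Join $M$ and $M'$ by an edge when $B(M,M')\ne0$. By Lemma~\ref{lem:key}, $M'$ then fits every witness that $M$ fits. Hence all monomials in a connected component fit a common witness. Use that witness for all of them, and let $C$ be its set of stages. On the component we have $B(M,M')=\E_C[y_My_{M'}]$, a Gram matrix in an actual probability space. Thus $B$ is positive semidefinite.

Finally, write $f=\sum_M\alpha_My_M+f'$ with $\deg f'<d$. Then $\pE[f^2]=\alpha^{\top}B\alpha+\pE[f'^2]\ge0$.
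\end{proof}

\section{The polynomial calculus lower bound}\label{sec:pc}

Assume the hypotheses of Theorem~\ref{thm:pc}, and put $H=4D$, so that there are $2H$ stages.

\subsection{The pigeonhole principle}

Take indeterminates $u_{j\ell}$ for $j\in[m]$ and $\ell\in[H]$. The pigeonhole axioms are
\[
Q_j=1-\sum_\ell u_{j\ell},\qquad u_{j\ell}^2-u_{j\ell},\qquad u_{j\ell}u_{j'\ell}\ \ (j\ne j'),\qquad u_{j\ell}u_{j\ell'}\ \ (\ell\ne\ell').
\]

\begin{theorem}[Razborov~\cite{Raz98}]\label{thm:razborov}
For any field and any $m>H$, every PC refutation of these axioms has degree at least $H/2+1$.
\end{theorem}

For $m\le H$ the axioms are satisfiable. So in either case there is no refutation of degree $2D$.

The monomials $\prod_{(j,\ell)\in\mu}u_{j\ell}$, where $\mu$ is a partial matching, form a basis for the functions on partial matchings. We identify such a function with its expansion in this basis. The axioms other than the $Q_j$ reduce any polynomial to its expansion without raising the degree. Call a function \emph{derivable} if it has a derivation of degree at most $2D$ from the pigeonhole axioms. The constant $1$ is not derivable.

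\subsection{Parking the pairs}

Choose $2H$ distinct \emph{reserved} states $z_1,z_1',\dots,z_H,z_H'$ that are neither plaintexts nor ciphertexts. Let $Y$ be the set of unreserved states, and regard $\Alt(Y)$ as a subgroup of $\Alt(X)$. For $a\in Y$, let $\rho_{\ell,a}$ be the $3$-cycle $a\to z_\ell\to z_\ell'\to a$. Let $\rho_{\ell,\bot}$ be the identity.

We read the cascade from both ends towards the middle. For $\ell\in[H]$, \emph{step} $(\ell,+)$ is stage $\ell$, and step $(\ell,-)$ is the inverse of stage $2H+1-\ell$. Pair $j$ starts at $o_j^+=p_j$ on the $+$ side and at $o_j^-=c_j$ on the $-$ side. For a step $i=(\ell,\pm)$ and $a\in Y\cup\{\bot\}$, define
\[
\Sigma_{i,a}=\{g\in\Alt(Y):\ g\rho_{\ell,a}\text{ is one of the permutations of step }i\}.
\]
For each $g\in\Sigma_{i,a}$, fix a key that realizes $g\rho_{\ell,a}$.

\begin{lemma}\label{lem:fibre}
A function $f$ on $\Alt(Y)$ of degree at most $2D$ that vanishes on $\Sigma_{i,a}$ is zero.
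\end{lemma}
\begin{proof}
Write $\rho=\rho_{\ell,a}$, and represent $f$ by a polynomial. The function
\[
\pi\mapsto f(\pi\rho^{-1})\prod_{z\text{ reserved}}\one[\pi\rho^{-1}(z)=z]
\]
has degree at most $2D+2H=10D$ and vanishes on the permutations of step $i$. By spanning, it vanishes on $\Alt(X)$. Now take $\pi=g\rho$ with $g\in\Alt(Y)$.
\end{proof}

In particular, every $\Sigma_{i,a}$ is nonempty.

\begin{definition}
A \emph{scenario} consists of a partial matching $\mu$ and a pair $(a_i,g_i)$ for every step $i=(\ell,\pm)$. We require $g_i\in\Sigma_{i,a_i}$ and
\[
a_i=\begin{cases}g_{(\ell-1,\pm)}\cdots g_{(1,\pm)}(o_j^\pm)&\text{if $\mu$ matches $j$ to $\ell$,}\\ \bot&\text{if $\ell$ is unmatched.}\end{cases}
\]
\end{definition}

A scenario gives step $i$ the key fixed for $g_i\rho_{\ell,a_i}$. By induction on $\ell$, after $\ell$ steps on either side, pair $j$ is in state
\begin{equation}\label{eq:track}
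z_{\ell'}\ \text{ if $j$ is matched to some $\ell'\le\ell$},\qquad\text{and}\qquad g_{(\ell,\pm)}\cdots g_{(1,\pm)}(o_j^\pm)\ \text{ otherwise.}
\end{equation}
Indeed, $z_\ell$ and $z'_\ell$ are unoccupied before step $\ell$, so the $3$-cycle moves only the pair matched to $\ell$, and $g_i$ fixes all reserved states.

Read the states at junctions $0,\dots,H$ from the $+$ side and the others from the $-$ side. Every polynomial in the canonical indeterminates is now a function on scenarios. If $j$ is matched, the two sides agree on $j$ at junction $H$, so all stages are correct on $j$. Hence every local equation $A$ for pair $j$ satisfies
\begin{equation}\label{eq:axiom}
A=Q_jA\quad\text{as functions on scenarios.}
\end{equation}

\subsection{Extracting coefficients}

Fix a basis $v_0=1,v_1,\dots$ for the functions on $\Alt(Y)$ of degree at most $2D$. Choose it to contain a basis for the functions of degree at most $\sigma$, for every $\sigma\le2D$. By Lemma~\ref{lem:fibre}, its restriction to $\Sigma_{i,a}$ is linearly independent. Extend that restriction by functions $w_{i,a,b}$ to a basis of all functions on $\Sigma_{i,a}$. The \emph{basic functions} of step $i$ are the $v_b(g_i)$ and the $\one[a_i=a]\,w_{i,a,b}(g_i)$.

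Let $F$ be a function on scenarios, and let $i$ be the last step on one side. Fix $\mu$ and the data of all other steps. This fixes $a_i$, and $F$ has a unique expansion in our basis for $\Sigma_{i,a_i}$. Give coefficient zero to the basic functions with $a\ne a_i$. We have now written $F$ as a combination of the basic functions of step $i$, with coefficients depending on $\mu$ and the other steps. Expand these coefficients in the same way, always using the last remaining step on a side. The result is
\[
F=\sum_\beta F_\beta(\mu)\,\Psi_\beta,
\]
where each $\Psi_\beta$ is a product of one basic function from every step. The maps $F\mapsto F_\beta$ are linear and commute with multiplication by functions of $\mu$. The constant function $1$ has a single nonzero coefficient, which equals $1$.

\begin{definition}
A function has \emph{type} $(e,\sigma,d)$ if it is a sum of products $q(\mu)\prod_i\varphi_i$ of the following form. The function $q$ has degree at most $d$. At most $e$ of the $\varphi_i$ are \emph{exceptional}, and may be arbitrary functions of $(a_i,g_i)$. Each other $\varphi_i$ is a function of $g_i$ of degree at most $\sigma$.
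\end{definition}

Types add under multiplication. A key indeterminate has type $(1,0,0)$. The indicator $\one[g_{(\ell,\pm)}\cdots g_{(1,\pm)}(o_j^\pm)=a]$ has type $(0,1,0)$, as one sees by summing over the intermediate states. So by \eqref{eq:track}, a state indeterminate has type $(0,1,1)$. Likewise, any function of $a_i$ has type $(0,1,1)$, with an expression that involves only $\mu$ and the steps before $i$.

\begin{lemma}\label{lem:type}
Let $F$ have type $(e,\sigma,d)$ with $e+\sigma\le2D$. Then every $F_\beta$ has degree at most $e+d$. If $F_\beta\ne0$, then $\Psi_\beta$ has type $(e,e+\sigma,0)$.
\end{lemma}
\begin{proof}
By linearity, consider a single product, and follow the expansion. At an exceptional step $i$, the coefficients of $\varphi_i$ are functions of $a_i$. Absorbing such a coefficient into the rest gives a sum of products with the same remaining exceptional steps. In each of them, the degree of $q$ and of every non-exceptional factor has grown by at most $1$.

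This happens at most $e$ times. So when we reach a non-exceptional step, its factor has degree at most $e+\sigma\le2D$. Its expansion has constant coefficients and uses only those $v_b$ of degree at most $e+\sigma$. At the end, $q$ has degree at most $e+d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pc}]
We show by induction that for every line $f$ of a degree-$D$ derivation, all the $f_\beta$ are derivable. Since $1$ is not derivable, this rules out a refutation.

A monomial with $e$ key factors and $\sigma$ state factors has type $(e,\sigma,\sigma)$. So by Lemma~\ref{lem:type}, if $\deg f\le d\le D$, then each $f_\beta$ has degree at most $d$, and $\Psi_\beta$ has type $(d,d,0)$ whenever $f_\beta\ne0$.

If $f$ is a local equation for pair $j$, then $f_\beta=Q_jf_\beta$ by \eqref{eq:axiom}. This has a derivation of degree at most $D+1\le2D$. Linear combinations are immediate.

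Finally, consider a line $xf$, where $x$ is an indeterminate and $\deg f\le D-1$. We have
\[
(xf)_\gamma=\sum_\beta f_\beta\cdot(x\Psi_\beta)_\gamma .
\]
When $f_\beta\ne0$, the function $x\Psi_\beta$ has type $(D,D-1,0)$ or $(D-1,D,1)$. By Lemma~\ref{lem:type}, its coefficients have degree at most $D$. Each $f_\beta$ is derivable and has degree at most $D-1$. So the right-hand side can be derived from the $f_\beta$ within degree $2D$.
\end{proof}

\section{Setting the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard a round with a fixed key as a round with only one key. Let $r_0$ be a stage length given by Theorem~\ref{thm:stage}. If $r\ge(L+D)r_0$, there are $L$ disjoint stretches of $r_0$ consecutive rounds that contain no fixed key. Group all the rounds into $L$ stages, each containing one such stretch. Rijndael rounds are even permutations, so by Remark~\ref{rem:pad} each stage inherits the property of its stretch. By Lemma~\ref{lem:regroup}, it suffices to rule out degree-$2D$ refutations of the canonical system.

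For PC, take $L=16D$ and $t=20D$, and apply Theorems~\ref{thm:stage}(b) and~\ref{thm:pc}. The conditions $t\le N/4$ and $2m+16D\le N$ hold because $n\ge128$. This uses $n^{O(1)}D^3$ rounds.

For SOS, take $t=2D$ and let $L$ be the least integer above $2D(1+\log 2D)$, so that $L=O(nD)$. Apply Theorems~\ref{thm:stage}(a) and~\ref{thm:sos}. This uses $n^{O(1)}D^2$ rounds.
\end{proof}

\appendix

\section{Proof that Rijndael satisfies the two assumptions}\label{app:rijndael}

A \emph{gate} is a permutation of $X$ that acts on three bit positions only. Let $K$ be the group of translations of $X$, and put $K_i=R^{-i}KR^i$. Gates, translations and $R$ are all even. With uniform keys, four rounds compute $R^4\tau_3\tau_2\tau_1\tau_0$, where the $\tau_i\in K_i$ are independent and uniform.

\subsection{Short words for gates}

The round functions of AES are known to generate the alternating group~\cite{Wer02,CDS09}. We need a version with a bound on word length.

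\begin{lemma}\label{lem:byte}
Let $T$ be the group of translations of $\B$. Then $\langle T,S^{-1}TS\rangle=\langle T,STS^{-1}\rangle=\Alt(\B)$.
\end{lemma}
\begin{proof}
Affine maps normalize $T$, so it suffices to treat $\langle T,\iota T\iota\rangle$. This is a nontrivial normal subgroup of $\Gamma=\langle T,\iota\rangle$ consisting of even permutations. So it suffices to show that $\Gamma=\Sym(\B)$.

The map $x\mapsto\iota(x+1)$ swaps $0$ and $1$, and its cube fixes every other point (compare~\cite{Zie14}). So $\Gamma$ contains the transposition $(0\ 1)$. Write $a\sim b$ if $a=b$ or $(a\ b)\in\Gamma$. This is a $\Gamma$-invariant equivalence relation. Its classes are the cosets of an additive subgroup $P$ with $1\in P$ and $\iota(P)=P$.

For $x\ne0,1$, the relation $x\sim x+1$ gives $1/x+1/(x+1)\in P$, and hence $x^2+x\in P$. So $P$ contains the kernel of the trace. If $P$ equaled this kernel, then $\sum_{i<8}x^{2^i}$ and $\sum_{i<8}x^{255-2^i}$ would agree on $\B$. They do not, being distinct polynomials of degree below $256$. Hence $P=\B$, and $\Gamma$ contains all transpositions.
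\end{proof}

\begin{lemma}\label{lem:column}
Let $\mathcal A=\Alt(\B)^4$ act bytewise on $\B^4$, and let $M$ be the matrix of $\MC$. Then $\langle\mathcal A,M\mathcal AM^{-1}\rangle=\langle\mathcal A,M^{-1}\mathcal AM\rangle=\Alt(\B^4)$.
\end{lemma}
\begin{proof}
The two groups are conjugate, so consider the first, $\Gamma$. All its elements are even.

We first find a transvection in $\Gamma$. Let $v=Me_1$, and let $\omega(x)=\sum_j\omega_jx_j$ be the first coordinate of $M^{-1}x$. Multiplication by a nonzero byte has odd order, so it is even. Hence $\Gamma$ contains the cyclic groups
\[
D_1=\{x\mapsto x+(\lambda-1)x_1e_1\},\qquad D_2=\{x\mapsto x+(\lambda-1)\omega(x)v\}\qquad(\lambda\in\B^\times).
\]
All $v_j$ and $\omega_j$ are nonzero, and $v_1\omega_1=\mathtt{02}\cdot\mathtt{0e}\ne1$. So $\B^4=U\oplus Z$, where $U=\mathrm{span}(e_1,v)$ and $Z=\{x_1=\omega(x)=0\}$. Both groups fix $Z$ pointwise and preserve $U$. In $U$, the eigenlines of $D_1$ are $P=\langle e_1\rangle$ and $P'=\{x_1=0\}$, and those of $D_2$ are $\langle v\rangle$ and $\{\omega=0\}$. These four lines are distinct.

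The group $D_2$ acts simply transitively on the $255$ lines of $U$ other than its eigenlines. Choose $\delta\in D_2$ with $\delta P'=P$. Since $\delta$ has odd order, $\delta P\ne P'$. So $D_1$ and $\delta D_1\delta^{-1}$ share exactly the eigenline $P$. The commutator of nontrivial elements of these two groups is therefore a map $x\mapsto x+\phi(x)e_1$, where $\phi$ is a nonzero linear form vanishing on $e_1$ and on $Z$. Such a form is a nonzero multiple of $\omega_2x_2+\omega_3x_3+\omega_4x_4$.

The rest is a standard commutator argument, as in~\cite{MR65}. Let $\Gamma_1$ consist of the elements of $\Gamma$ that fix $y=(x_2,x_3,x_4)$ and apply an even permutation $g_y$ to $x_1$. It contains all constant families $(g_y)$. For any $y\ne y'$ it contains an element with $g_y\ne g_{y'}$. Indeed, choose a coordinate $j$ where they differ and conjugate the transvection by $\alpha\in\Alt(\B)$ on that coordinate; the sum $\alpha(y_j)+\alpha(y'_j)$ can take any nonzero value.

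Fix $y$. For a set $I\not\ni y$, let $N_I$ be the set of values $g_y$ over elements of $\Gamma_1$ that are trivial at all points of $I$. This is a normal subgroup of the simple group $\Alt(\B)$. It is nontrivial when $|I|=1$, and $N_{I\cup I'}\supseteq[N_I,N_{I'}]$. Hence $N_I=\Alt(\B)$ always. So $\Gamma$ contains every $3$-cycle supported on a line parallel to $e_1$. Since $M$ is circulant, the same holds for the other three axes. The supports of these $3$-cycles connect $\B^4$, so they generate $\Alt(\B^4)$.
\end{proof}

\begin{lemma}\label{lem:gates}
For every gate $\gamma$, the permutation $R^{-1}\gamma R$ is a product of $O(n)$ elements of $K_0\cup K_1\cup K_2\cup K_3$.
\end{lemma}
\begin{proof}
Equivalently, we write $\gamma$ using $K_{-1},K_0,K_1,K_2$. Call a permutation \emph{cheap} if it is a product of $O(1)$ elements of these four groups. Let $\alpha$ denote an arbitrary even permutation of a single byte. The linear map $\Lambda=\MC\circ\SR$ normalizes $K$.

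We have $K_1=\SB^{-1}K\,\SB$, so $\alpha$ is a bounded word in $K_0,K_1$ by Lemma~\ref{lem:byte}. Also $K_{-1}=\Lambda\,\SB\,K\,\SB^{-1}\Lambda^{-1}$ and $K_0=\Lambda K\Lambda^{-1}$, so $\Lambda\alpha\Lambda^{-1}$ is cheap. As $\SR$ only rearranges bytes, $\MC\,\alpha\,\MC^{-1}$ is cheap. By Lemma~\ref{lem:column}, every even permutation of a single column is cheap.

Next, $R^{-1}\alpha R$ is a bounded word in $K_1,K_2$. With $Q=\SR\circ\SB$, it equals $Q^{-1}(\MC^{-1}\alpha\,\MC)Q$. The permutation $Q^{-1}\alpha Q$ acts evenly on one byte, so it is cheap too. By Lemma~\ref{lem:column}, every even permutation of a single \emph{diagonal} is cheap, where a diagonal is a set of four bytes that $\SR$ maps to a column.

In particular, swapping two bit positions within a column or a diagonal is cheap. Any two adjacent columns meet a common diagonal, so any two bit positions can be swapped by $O(n)$ cheap permutations. To apply $\gamma$, move its three bits into one column, apply it there, and move them back.
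\end{proof}

\subsection{Uniformity}

\begin{theorem}[Chen, Haah, Haferkamp, Liu, Metger and Tan~\cite{CHH24}]\label{thm:gap}
Let $\gamma$ be a uniformly random permutation of three uniformly random bits, with $n\ge4$. For every $t\ge1$, the operator $\E[\gamma]$ on $\mathbb R[X^t]$ has norm $1-\Omega(n^{-3})$ on the orthogonal complement of the $\Alt(X)$-invariant vectors.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:stage}(a)]
Let $V_s\subseteq L^2(\Sym(X))$ be the real functions of degree at most $s$, with the action $(\gamma f)(g)=f(g\gamma)$. Let $V^0$ be the mean-zero part of $V_{2t}$. It is a quotient of a sum of copies of $\mathbb R[X^{2t}]$. It has no nonzero $\Alt(X)$-invariant vector, because the sign is orthogonal to $V_{N-2}$. So Theorem~\ref{thm:gap} applies to $V^0$.

Let $\Pi_i$ be the orthogonal projection that averages over $K_i$. Suppose $f\in V^0$ is a unit vector with $\|\Pi_3\Pi_2\Pi_1\Pi_0f\|^2=1-\epsilon$. The squared displacements caused by the four projections sum to $\epsilon$. So $f$ is within $2\sqrt\epsilon$ of a $K_i$-invariant vector for each $i$. By Lemma~\ref{lem:gates}, every gate moves $Rf$ by $O(n\sqrt\epsilon)$. Theorem~\ref{thm:gap} then gives $\epsilon=\Omega(n^{-5})$. Consequently, for $O(tn^6)$ rounds with uniform keys, the operator $\E[\pi_\kappa]$ has norm at most $N^{-5t}$ on $V^0$.

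We make the distribution exact by reweighting, as in Alon and Lovett~\cite{AL13}. Since $V_s$ is translation invariant, $\|f\|_\infty\le\sqrt{\dim V_s}\,\|f\|\le N^s\|f\|$ for $f\in V_s$. Let $f,f'\in V_t$. Applying $\E[\pi_\kappa]$ to $ff'$ and evaluating at the identity gives
\[
\bigl|\E_\kappa[f(\pi_\kappa)f'(\pi_\kappa)]-\langle f,f'\rangle\bigr|\le N^{2t}N^{-5t}\|ff'\|\le N^{-2t}\|f\|\,\|f'\|.
\]
So $\E_\kappa[f(\pi_\kappa)f'(\pi_\kappa)]=\langle Af,f'\rangle$ for an operator $A$ on $V_t$ with $\|A-I\|\le N^{-2t}$. Put $\theta=A^{-1}1$. Then $\|\theta-1\|_\infty\le2N^{-t}<1$, and $\E_\kappa[\theta(\pi_\kappa)f(\pi_\kappa)]=\langle1,f\rangle$ for all $f\in V_t$. Thus $\theta(\pi_\kappa)$ is the density of the required distribution.
\end{proof}

\subsection{Spanning}

Now let $V$ be the space of functions $\Alt(X)\to\F$ of degree at most $t$, with the action $(\gamma f)(g)=f(g\gamma)$. It is a quotient of a sum of copies of $\F[X^t]$. We will show that $V$ has a form of dimension expansion. In characteristic zero this would follow from a spectral gap, but that implication can fail in positive characteristic~\cite{LZ08}. We use bounded generation by large abelian subgroups instead, a strategy familiar from~\cite{Kas07}.

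For subspaces of $V$, define the metric
\[
d(W,W')=\dim W+\dim W'-2\dim(W\cap W').
\]
Put $|g|_W=d(W,gW)$, so that $|gg'|_W\le|g|_W+|g'|_W$. The next lemma is essentially the bound on almost invariant subspaces of Polishchuk and Ryan~\cite{PR26}; see also~\cite{KP21}. We include a short proof.

\begin{lemma}\label{lem:average}
For every subgroup $\Gamma$ and subspace $W$, there is a $\Gamma$-invariant subspace $U$ with $d(W,U)\le\max_{g\in\Gamma}|g|_W$.
\end{lemma}
\begin{proof}
The function $\Phi(U)=\sum_{g\in\Gamma}d(U,gW)$ satisfies $\Phi(U+U')+\Phi(U\cap U')\le\Phi(U)+\Phi(U')$. So its minimizers are closed under sums, and the largest minimizer $U$ is invariant. Then $|\Gamma|\,d(U,W)=\Phi(U)\le\Phi(W)$.
\end{proof}

We use three known facts.
\begin{enumerate}
\item[(F1)] Every permutation of $\{0,1\}^n$ is a product of $2n-1$ \emph{single-target maps}, each of which adds to one bit a Boolean function of the other bits~\cite{DV08}.
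\item[(F2)] Every $3$-cycle of $\{0,1\}^k$ is a product of $k^{O(1)}$ gates~\cite{SPMH03,BH08}.
\item[(F3)] There is a distribution on affine subspaces of $\F_2^k$ that meets any fixed nonempty set in exactly one point with probability $\Omega(1/k)$~\cite{VV86}.
\end{enumerate}

\begin{lemma}\label{lem:poincare}
If $|\gamma|_W\le\delta$ for all gates $\gamma$, then $|g|_W\le t\,n^{O(1)}\delta$ for all $g\in\Alt(X)$.
\end{lemma}
\begin{proof}
Fix two bit positions, and an even permutation $z$ of $\{0,1\}^2$ whose order $q\in\{2,3\}$ differs from the characteristic of $\F$. For $f:\{0,1\}^{n-2}\to\mathbb Z_q$, let $e_f$ apply $z^{f(y)}$ to those two bits, where $y$ denotes the other bits. These maps form an abelian group $E$. We first prove the bound on $E$.

Over the algebraic closure of $\F$, the action of $E$ on $\F[X^t]$ is diagonalizable. Its characters have the form $f\mapsto\zeta^{\langle u,f\rangle}$, where $\zeta$ is a primitive $q$th root of unity and $u$ has at most $t$ nonzero entries. By (F3) and a union bound, there are $O(tn^2)$ affine subspaces such that every nonempty set of at most $2t$ points meets one of them exactly once. Let $E_0$ be the subgroup generated by the $e_f$ for which $f$ is the indicator of one of these subspaces.

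Distinct characters of the above form stay distinct on $E_0$. By linear independence of characters, $E_0$ and $E$ span the same algebra of operators on $\F[X^t]$. This holds over the algebraic closure, and hence over $\F$. So $E_0$ and $E$ have the same invariant subspaces in $V$.

Each generator of $E_0$ is a product of $n^{O(1)}$ gates. Indeed, an affine change of $y$ costs $O(n^2)$ gates and turns the subspace into a subcube. On the bits that remain involved, the generator is then a product of at most two $3$-cycles, and (F2) applies. So $|e|_W\le t\,n^{O(1)}\delta$ on $E_0$. By Lemma~\ref{lem:average}, $W$ is within this distance of an $E$-invariant subspace. Hence twice the bound holds on all of $E$.

Next consider an even single-target map. Its Boolean function has even weight, so its polynomial over $\F_2$ lacks the monomial of full degree. It is therefore a sum of $n-1$ functions, each of which ignores some bit. Each summand gives a map $e_f$ in which $f$ takes values in $\{0,1\}$ and $z$ flips the target bit. This $z$ has order $2$. If $\F$ has characteristic $2$, write $z$ as a product of two $3$-cycles, both controlled by the same $f$. So the bound holds for even single-target maps.

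Finally, write $g=\sigma_1\cdots\sigma_k$ by (F1). Let $\tau_j$ be the transposition that flips the target bit of $\sigma_j$ when all other bits equal $1$. Let $\epsilon_j\in\{0,1\}$ be the parity of $\sigma_1\cdots\sigma_j$, so that $\epsilon_0=\epsilon_k=0$. Taking $\tau_0=\tau_1$, we have
\[
g=\prod_{j=1}^k\bigl(\tau_{j-1}^{\epsilon_{j-1}}\tau_j^{\epsilon_{j-1}}\bigr)\bigl(\tau_j^{\epsilon_{j-1}}\sigma_j\tau_j^{\epsilon_j}\bigr).
\]
Every $\tau_j$ moves the all-ones string, so each first factor is trivial or a $3$-cycle, and (F2) applies. Each second factor is an even single-target map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stage}(b)]
Let $\dist(W)$ be the distance from $W$ to the nearest $\Alt(X)$-invariant subspace. Let $\mathcal S(W)$ be the span of the images of $W$ under all four-round ciphers. Then $\mathcal S(W)=R^4W^+$, where $W^+$ is the span of $K_3K_2K_1K_0W$.

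For $\tau\in K_0\cup\dots\cup K_3$, the space $W^+$ contains $W+\tau W$. So $|\tau|_W\le2(\dim W^+-\dim W)$. Apply Lemmas~\ref{lem:gates}, \ref{lem:poincare} and~\ref{lem:average} to $RW$, and note that $\dist(RW)=\dist(W)$. We obtain a number $A=t\,n^{O(1)}$ such that
\begin{equation}\label{eq:growth}
\dim\mathcal S(W)\ge\dim W+\dist(W)/A\quad\text{for every }W.
\end{equation}

We claim that for some $k=O(A\log\dim V)=t^2n^{O(1)}$ and every $W\ne0$, the space $\mathcal S^k(W)$ contains a nonzero invariant subspace. As long as $0$ is a nearest invariant subspace, each application of $\mathcal S$ multiplies the dimension by at least $1+1/A$. So within $O(A\log\dim V)$ applications we reach a space $W_1$ with a nearest invariant subspace $U\ne0$.

Any $W'$ with $W_1\cap U\subseteq W'\subseteq U$ satisfies $d(W_1,U)=d(W_1,W')+d(W',U)$. By the triangle inequality,
\[
\dist(W')=\dim U-\dim W'.
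\]
The same holds for every translate of such a $W'$. All iterates of $W_1\cap U$ under $\mathcal S$ are translates of this kind. By \eqref{eq:growth}, their codimension in $U$ shrinks by a factor of at most $1-1/A$ at each application. So they reach $U$ within $O(A\log\dim V)$ further applications. Since $\mathcal S(U)=U$, the claim follows.

Now suppose that a nonzero $f\in V$ vanishes on all $4k$-round ciphers $\pi$. Then $(\pi f)(\mathrm{id})=f(\pi)=0$, so every function in $\mathcal S^k(\F f)$ vanishes at the identity. By the claim, this space contains an invariant subspace $U\ne0$. But for $u\in U$ and $g\in\Alt(X)$ we then have $u(g)=(gu)(\mathrm{id})=0$, a contradiction.
\end{proof}

\begin{thebibliography}{KMOW17}
\small

\bibitem[AL13]{AL13} N.~Alon and S.~Lovett. Almost $k$-wise vs.\ $k$-wise independent permutations, and uniformity for general group actions. \emph{Theory of Computing}, 9, 2013.

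\bibitem[AL16]{AL16} B.~Applebaum and S.~Lovett. Algebraic attacks against random local functions and their countermeasures. In \emph{STOC}, 2016.

\bibitem[AR23]{AR23} P.~Austrin and K.~Risse. Sum-of-squares lower bounds for the minimum circuit size problem. In \emph{CCC}, 2023. arXiv:2311.12994.

\bibitem[BCK15]{BCK15} B.~Barak, S.~O. Chan, and P.~K. Kothari. Sum of squares lower bounds from pairwise independence. In \emph{STOC}, 2015.

\bibitem[BFS04]{BFS04} M.~Bardet, J.-C. Faug\`ere, and B.~Salvy. On the complexity of Gr\"obner basis computation of semi-regular overdetermined algebraic equations. In \emph{International Conference on Polynomial System Solving}, 2004.

\bibitem[BGMT12]{BGMT12} S.~Benabbas, K.~Georgiou, A.~Magen, and M.~Tulsiani. SDP gaps from pairwise independence. \emph{Theory of Computing}, 8, 2012.

\bibitem[BH08]{BH08} A.~Brodsky and S.~Hoory. Simple permutations mix even better. \emph{Random Structures \& Algorithms}, 32, 2008.

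\bibitem[BLS26]{BLS26} T.~Beyne, G.~Leander, and I.~Sch\"utt. Pairwise independence of AES-like block ciphers. In \emph{EUROCRYPT}, 2026. ePrint 2025/1495.

\bibitem[CDS09]{CDS09} A.~Caranti, F.~Dalla Volta, and M.~Sala. An application of the O'Nan--Scott theorem to the group generated by the round functions of an AES-like cipher. \emph{Designs, Codes and Cryptography}, 52, 2009.

\bibitem[CEI96]{CEI96} M.~Clegg, J.~Edmonds, and R.~Impagliazzo. Using the Groebner basis algorithm to find proofs of unsatisfiability. In \emph{STOC}, 1996.

\bibitem[CHH+24]{CHH24} C.-F. Chen, J.~Haah, J.~Haferkamp, Y.~Liu, T.~Metger, and X.~Tan. Incompressibility and spectral gaps of random circuits. arXiv:2406.07478, 2024.

\bibitem[CKPS00]{CKPS00} N.~Courtois, A.~Klimov, J.~Patarin, and A.~Shamir. Efficient algorithms for solving overdefined systems of multivariate polynomial equations. In \emph{EUROCRYPT}, 2000.

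\bibitem[CL05]{CL05} C.~Cid and G.~Leurent. An analysis of the XSL algorithm. In \emph{ASIACRYPT}, 2005.

\bibitem[CP02]{CP02} N.~Courtois and J.~Pieprzyk. Cryptanalysis of block ciphers with overdefined systems of equations. In \emph{ASIACRYPT}, 2002.

\bibitem[DR02]{DR02} J.~Daemen and V.~Rijmen. \emph{The Design of Rijndael}. Springer, 2002.

\bibitem[DV08]{DV08} A.~De Vos and Y.~Van Rentergem. Young subgroups for reversible computers. \emph{Advances in Mathematics of Communications}, 2, 2008.

\bibitem[HLLT21]{HLLT21} P.~Hebborn, B.~Lambin, G.~Leander, and Y.~Todo. Strong and tight security guarantees against integral distinguishers. In \emph{ASIACRYPT}, 2021.

\bibitem[Kas07]{Kas07} M.~Kassabov. Symmetric groups and expander graphs. \emph{Inventiones Mathematicae}, 170, 2007.

\bibitem[KMOW17]{KMOW17} P.~K. Kothari, R.~Mori, R.~O'Donnell, and D.~Witmer. Sum of squares lower bounds for refuting any CSP. In \emph{STOC}, 2017.

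\bibitem[KP21]{KP21} D.~Kazhdan and A.~Polishchuk. Almost invariant subspaces and operators. arXiv:2107.08085, 2021.

\bibitem[LPTV23]{LPTV23} T.~Liu, A.~Pelecanos, S.~Tessaro, and V.~Vaikuntanathan. Layout graphs, random walks and the $t$-wise independence of SPN block ciphers. In \emph{CRYPTO}, 2023.

\bibitem[LTV21]{LTV21} T.~Liu, S.~Tessaro, and V.~Vaikuntanathan. The $t$-wise independence of substitution-permutation networks. In \emph{CRYPTO}, 2021.

\bibitem[LZ08]{LZ08} A.~Lubotzky and E.~Zelmanov. Dimension expanders. \emph{Journal of Algebra}, 319, 2008.

\bibitem[MR65]{MR65} W.~D. Maurer and J.~L. Rhodes. A property of finite simple non-abelian groups. \emph{Proceedings of the AMS}, 16, 1965.

\bibitem[MR02]{MR02} S.~Murphy and M.~Robshaw. Essential algebraic structure within the AES. In \emph{CRYPTO}, 2002.

\bibitem[PR26]{PR26} A.~Polishchuk and J.~Ryan. Almost invariant elements in modular lattices and subspaces. arXiv:2612.00906, 2026.

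\bibitem[Raz98]{Raz98} A.~A. Razborov. Lower bounds for the polynomial calculus. \emph{Computational Complexity}, 7, 1998.

\bibitem[SPMH03]{SPMH03} V.~Shende, A.~Prasad, I.~Markov, and J.~Hayes. Synthesis of reversible logic circuits. \emph{IEEE Transactions on Computer-Aided Design}, 22, 2003.

\bibitem[Ste24]{Ste24} M.~J. Steiner. Solving degree bounds for iterated polynomial systems. \emph{IACR Transactions on Symmetric Cryptology}, 2024. arXiv:2310.03637.

\bibitem[VV86]{VV86} L.~Valiant and V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoretical Computer Science}, 47, 1986.

\bibitem[Wer02]{Wer02} R.~Wernsdorf. The round functions of Rijndael generate the alternating group. In \emph{FSE}, 2002.

\bibitem[Zie14]{Zie14} M.~Zieve. On a theorem of Carlitz. \emph{Journal of Group Theory}, 17, 2014.

\end{thebibliography}

\end{document}
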